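# Sharp Growth of Sobolev Norms for the Resonant Schrödinger–Benjamin–Ono System

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast solutions of

$$i\partial_tu+\partial_x^2u=\alpha uv,\qquad \partial_tv+\nu\mathcal H\partial_x^2v=\beta\partial_x(|u|^2)$$

can grow in the *resonant* case $|\nu|=1$. Solutions in $H^s(\mathbb R)\times H^{s-1/2}(\mathbb R)$, $s>0$, are global for every sign of the coupling. If $\alpha\beta\nu<0$, they grow at most polynomially. If $\alpha\beta\nu>0$, every solution is bounded by $e^{o(\sqrt t)}$, and this law is optimal: generic smooth solutions exceed any prescribed bound of this form along a sequence of times. Moreover, there are arbitrarily small smooth data for which $\|u(t)\|_{H^r}=\exp(t^{1/2+o(1)})$ for every $r>0$.

## 1. Introduction

We consider the Cauchy problem

$$\begin{cases}i\partial_tu+\partial_x^2u=\alpha uv,\qquad t,x\in\mathbb R,\\ \partial_tv+\nu\mathcal H\partial_x^2v=\beta\partial_x(|u|^2),\\ (u,v)(0)=(\phi,\psi)\in\mathbf H^s:=H^s(\mathbb R)\times H^{s-1/2}(\mathbb R).\end{cases}\tag{1.1}$$

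Here $\mathcal H$ is the Hilbert transform, with symbol $-i\operatorname{sgn}\xi$, and $\alpha,\beta,\nu$ are real with $\alpha\beta\neq0$. Funakoshi and Oikawa [10] derived this system for a short surface wave $u$ (complex valued) coupled to a long internal wave $v$ (real valued). Smooth solutions conserve the mass $\|u\|_2^2$, a momentum, and the energy

$$\|\partial_xu\|_2^2+\alpha\int v|u|^2\,dx-\frac{\alpha\nu}{2\beta}\big\||\partial_x|^{1/2}v\big\|_2^2 .$$

When $\alpha\beta\nu<0$, these quantities control the $\mathbf H^1$ norm. When $\alpha\beta\nu>0$, the quadratic part of the energy is indefinite.

In the *non-resonant* case $|\nu|\ne1$, Bekiranov, Ogawa and Ponce [3] proved local well-posedness in $\mathbf H^s$ for $s\ge0$. Domingues [9] extended this to a region of spaces $H^s\times H^{s'}$. Angulo, Matheus and Pilod [2] showed that the solutions of [3] are global for $\nu\neq0$, using the scheme of Colliander, Holmer and Tzirakis [7]. That scheme gives exponential bounds and rests on a bilinear estimate in $\mathbf H^0$.

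In the *resonant* case $|\nu|=1$, this bilinear estimate fails, and the flow cannot be $C^2$ in $H^s\times H^{s'}$ unless $s'=s-1/2$ and $s\geq0$ [9]. Pecher [16] proved local well-posedness in $\mathbf H^s$ for $s>0$. He obtained global solutions for $s>1/3$ when the energy is definite. See [8] for a recent account and for the system with a Burgers term. We know of no long-time bound in the literature for the resonant case with indefinite energy.

We give such a bound and prove that it is optimal. Write $\mathbf H^\infty=\bigcap_s\mathbf H^s$ and

$$\mu(L):=\int_{|x|\ge L}|\phi|^2\,dx .$$

**Theorem 1.1.** *Let $|\nu|=1$ and $s>0$. Then (1.1) is globally well-posed in $\mathbf H^s$. For every $R>0$ there is $C=C(s,R,\alpha,\beta)$ such that the following holds whenever $\|(\phi,\psi)\|_{\mathbf H^s}\le R$ and $|t|\ge2$.*

*(i) If $\alpha\beta\nu<0$, then $\|(u,v)(t)\|_{\mathbf H^s}\le|t|^C$.*

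*(ii) If $\alpha\beta\nu>0$, then for every $L\ge0$,*

$$\log\|(u,v)(t)\|_{\mathbf H^s}\le C\Big(\sqrt{\mu(L)|t|}+\log(2+L)+(|t|\log|t|)^{1/3}\Big).\tag{1.2}$$

Taking $L=0$ gives the bound $e^{C\sqrt{|t|}}$, uniformly on balls. Since $\mu(L)\to0$ as $L\to\infty$, each individual solution is bounded by $e^{o(\sqrt{|t|})}$. The next theorem shows that both statements are sharp.

**Theorem 1.2.** *Let $|\nu|=1$ and $\alpha\beta\nu>0$.*

*(i) For all $s,R>0$ there is $c>0$ such that, for all large $t$,*

$$\sup_{\|(\phi,\psi)\|_{\mathbf H^s}\le R}\|u(t)\|_{H^s}\ge e^{c\sqrt t}.$$

*(ii) Let $\gamma$ be a positive function with $\gamma(t)\to0$ as $t\to\infty$. For all data in a dense $G_\delta$ subset of $\mathbf H^\infty$,*

$$\limsup_{t\to\infty}\frac{\log\|u(t)\|_{H^r}}{\gamma(t)\sqrt t}=+\infty\qquad\text{for every }r>0 .$$

*The same holds in each $\mathbf H^s$, $s>0$, for $0<r\le s$.*

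*(iii) For all data in a dense subset of $\mathbf H^\infty$, and for every $r>0$,*

$$\|u(t)\|_{H^r}\ge\exp\big(\sqrt t/\log^2t\big)\qquad\text{for all sufficiently large }t .$$

Since the work of Bourgain [4], polynomial upper bounds on Sobolev norms have been proved for many dispersive equations. Faster growth is known for non-dispersive models, such as the cubic Szegő equation [11], its variants [18, 19], and the half-wave equation [5]. As far as we know, Theorems 1.1 and 1.2 give the first sharp superpolynomial growth law for an unforced system with Schrödinger-type dispersion.

We now describe the mechanism, for $\alpha=\beta=\nu=1$. A slowly varying part $a(x)$ of $u$ acts as a pump. It amplifies a pair of short and long waves of frequency $N$ at the rate $\sqrt N|a|$. Both waves travel at speed $2N$, so their total gain is at most

$$\exp\Big(\sqrt N\int_0^t|a(x+2Nt')|\,dt'\Big)\le\exp\big(\|a\|_2\sqrt{t/2}\big),$$

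whatever the value of $N$. Equality holds for a flat pump of length $2Nt$. A similar instability makes a degenerate Zakharov system ill-posed on the torus (Colin and Métivier [6]), although that system is well-posed on the whole space [15].

For Theorem 1.2, we follow this amplification nonlinearly from size $N^{-k}$ almost to saturation, in a Gevrey norm. We then superpose distant pumps. The use of Baire's theorem goes back to Hani [13] and Gérard and Grellier [11].

For Theorem 1.1, the difficulty is that the pump is part of the solution, and its mass can move. We show that a wave faster than almost all of the mass crosses that mass only once. To do so we use an energy with the weight $\exp(\zeta\int_x^\infty|u|^2)$, suitably localized. This is a relative of Alinhac's ghost weight [1] and of the gauge factors of Hayashi and Ozawa [14]. The sign it produces is the one behind interaction Morawetz estimates [17]. The rescaling and the frequency weight $\mathfrak m$ below are borrowed from the I-method, as used in [16].

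**Remark.** The data in Theorem 1.2(iii) must decay slowly. If $|x|^p\phi\in L^2$ for some $p>0$, then (1.2) gives the bound $\exp(C(t\log t)^{1/3})$. We do not know the optimal rate for such data.

We use the following notation.

- $D=-i\partial_x$, $\mathcal L=i\partial_t+\partial_x^2$, $P_+=\mathbf 1_{D>0}$ and $\langle\xi\rangle=(1+\xi^2)^{1/2}$.
- $\tau_y$ is translation by $y$, and $I_n=[n,n+1]$.
- The Fourier transform is normalized so that $\widehat{fg}=\hat f*\hat g$.
- $\|f\|_{X^b}=\|\langle\tau+\xi^2\rangle^b\hat f\|_{L^2_{\tau,\xi}}$, and $X^b(I)$ is the restriction space on a time interval $I$.

Section 2 contains the bilinear estimates and the local theory. Theorem 1.1 is proved in Section 3 and Theorem 1.2 in Section 4.

## 2. Bilinear Estimates

By reflecting $x$ and multiplying $u$ and $v$ by constants, we may assume that $\nu=\alpha=1$ and $\beta=\sigma$, where $\sigma=\pm1$ is the sign of the original product $\alpha\beta\nu$. By the symmetry $(u,v)(t,x)\mapsto(\bar u,v)(-t,-x)$, we need only consider $t\ge0$. With $v_+=P_+v$, the system becomes

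$$\mathcal Lu=u(v_++\overline{v_+}),\qquad\mathcal Lv_+=-\sigma DP_+|u|^2 .\tag{2.1}$$

We put $w=\langle D\rangle^{-1/2}v_+$. The system is invariant under

$$u_\lambda=\lambda^{3/2}u(\lambda^2t,\lambda x),\qquad v_\lambda=\lambda^2v(\lambda^2t,\lambda x).\tag{2.2}$$

For $\lambda\le1$, this scaling multiplies the $\mathbf H^s$ norm by a factor between $\lambda^{s+2}$ and $\lambda$.

Fix $s>0$ and set

$$\delta=\frac{\min\{s,1\}}{14},\quad\theta=\frac\delta{100},\quad\epsilon=\frac\theta{100},\quad b=\frac12+\epsilon,\quad b'=\frac12-\epsilon .$$

For $K\ge1$, let $\mathfrak m$ be the multiplier with symbol $\langle\xi/K\rangle^s$. The following facts are standard; see [3, 12, 16].

**Lemma 2.1.**

*(i) $\|f\|_{L^4(\mathbb R^2)}\lesssim\|f\|_{X^{b'}}$.*

*(ii) $\|\langle D\rangle^{1/2}(f\bar g)\|_{L^2(\mathbb R^2)}\lesssim\|f\|_{X^b}\|g\|_{X^b}$. In particular, if the spatial frequencies of $f$ and $g$ are at distance $d$, then $\|fg\|_{L^2}\lesssim d^{-1/2}\|f\|_{X^b}\|g\|_{X^b}$.*

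*(iii) $\|f\|_{L^\infty(I_n;L^2)}\lesssim\|f\|_{X^b(I_n)}\lesssim\|f(n)\|_2+\|\mathcal Lf\|_{X^{-b'}(I_n)}$.*

*(iv) Multiplication by the indicator of an interval is uniformly bounded on $H^{b'}(\mathbb R)$. Hence $\|\mathbf 1_{I_n}f\|_{X^{b'}}\lesssim\|f\|_{X^b(I_n)}$.*

For $\kappa\ge1$ define

$$\mathcal T_\kappa(f_1,f_2,f_3)=\int_{(\tau_2,\xi_2)=(\tau_1+\tau_3,\,\xi_1+\xi_3)}\min\Big\{1,\frac{\langle\xi_1\rangle}\kappa\Big\}\langle\xi_3\rangle^{1/2}\prod_{j=1}^3|\hat f_j(\tau_j,\xi_j)| .$$

In the applications $f_1,f_2$ play the role of $u$, and $f_3$ that of $w$. The next estimate says that only interactions with small $\xi_1$ are strong.

**Theorem 2.2.** *Let $\{i,j,k\}=\{1,2,3\}$. If $k=3$ and $\kappa>1$, assume that $\hat f_3$ is supported in $|\xi_3|\ge2$. Then*

$$\mathcal T_\kappa(f_1,f_2,f_3)\lesssim\kappa^{-1/3}K^{3\epsilon}\|\mathfrak mf_i\|_{X^b}\|\mathfrak mf_j\|_{X^b}\|\mathfrak m^{-1}f_k\|_{X^{b'}} .\tag{2.3}$$

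**Proof.** We may assume $\hat f_l\geq0$ for each $l$. Localize $f_l$ to $N_l\le|\xi|<2N_l$, with $N_l$ dyadic, where $N_l=1$ stands for $|\xi|<2$. Call $f_i,f_j$ the inputs, and let $M\le M'$ be their frequencies. Normalize the inputs in $X^b$ and $f_k$ in $X^{b'}$. We claim that

$$\mathcal T_1\lesssim N_1^{-1/3}M^{2\epsilon},\tag{2.4}$$

except when $k=3$ and $N_3=1$, in which case $\mathcal T_1\lesssim1$.

Call the inputs *separated* if $M'\ge4M$. In that case $N_k\sim M'\gtrsim N_3$, and Lemma 2.1(ii) gives

$$\mathcal T_1\lesssim(N_3/M')^{1/2}\|f_k\|_{L^2}.\tag{2.5}$$

*Case $N_1,N_3\ge2$.* Since $\xi_2^2-\xi_1^2-\xi_3^2=2\xi_1\xi_3$, one of the modulations $|\tau_l+\xi_l^2|$ is $\gtrsim N_1N_3$. If it belongs to an input, put that input in $L^2$ and the other two factors in $L^4$. This gives $N_3^{1/2}(N_1N_3)^{-b}\le N_1^{-1/2}$. If it belongs to $f_k$ and the inputs are separated, (2.5) gives $N_1^{-b'}$. Otherwise $N_3\lesssim M$, and Hölder's inequality gives $N_3^{1/2}(N_1N_3)^{-b'}\lesssim N_1^{-b'}M^\epsilon$.

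*Case $N_3=1$.* If $N_1\le8$ or $k=3$, Hölder's inequality gives $\mathcal T_1\lesssim1$. Otherwise the inputs are separated, and (2.5) gives $N_1^{-1/2}$.

*Case $N_1=1$, $N_3\geq 2$.* If $N_3\le8$, use Hölder's inequality. If $N_3\ge16$ and $k\ne1$, use (2.5). If $N_3\ge16$ and $k=1$, then $M\sim N_3$. The part of $f_1$ with modulation at most $N_3$ has $X^b$ norm $\lesssim N_3^{2\epsilon}$, and we apply Lemma 2.1(ii) to its product with $f_3$. The remaining part contributes $N_3^{1/2-b'}=N_3^\epsilon$. This proves the claim.

Now $\min\{1,N_1/\kappa\}N_1^{-1/3}\le\kappa^{-1/3}$, and it remains to sum. For separated inputs we use Cauchy–Schwarz in $M'\sim N_k$. For the others we have $N_k\lesssim M\sim M'$. In both cases what is left is bounded by

$$\sum_MM^{2\epsilon}\log(2M)\langle M/K\rangle^{-s}\lesssim K^{3\epsilon}.\qquad\square$$

By duality, (2.3) with $\kappa=1$ gives

$$\|\mathfrak m(uv)\|_{X^{-b'}}\lesssim K^{3\epsilon}\|\mathfrak mu\|_{X^b}\|\mathfrak mw\|_{X^b},\qquad\|\mathfrak m\langle D\rangle^{1/2}|u|^2\|_{X^{-b'}}\lesssim K^{3\epsilon}\|\mathfrak mu\|_{X^b}^2 .$$

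The contraction principle then yields the following lemma.

**Lemma 2.3.** *There is $c_0=c_0(s)>0$ with the following property. If $\|\mathfrak mu(n)\|_2\le A_1$, $\|\mathfrak mw(n)\|_2\le A_2$ and $A_1\le A_2\le c_0K^{-3\epsilon}$, then the solution exists on $I_n$ and*

$$\|\mathfrak mu\|_{X^b(I_n)}\lesssim A_1,\qquad\|\mathfrak mw\|_{X^b(I_n)}\lesssim A_2 .$$

*It depends in a Lipschitz way on the data, and on small forcing terms in the corresponding $X^{-b'}$ norm.*

With $K=1$ and the scaling (2.2), this recovers the local theory of [16]: the solution is unique, its existence time depends only on the $\mathbf H^s$ norm, and the flow is locally Lipschitz. In the summation above, the weight on $f_k$ and on the input of higher frequency may be replaced by $\langle\xi\rangle^r$ for any $r\ge s$. Hence higher regularity persists as long as the $\mathbf H^s$ norm stays bounded. It is therefore enough to prove the bounds of Theorem 1.1 for data in $\mathbf H^\infty$.

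## 3. Global Well-Posedness and Upper Bounds

In this section constants depend only on $s$ and $R$. Fix an integer $T\ge\max\{2,R^2\}$ and $L\ge0$, and put

$$\mu=\max\{\mu(L),1/T\},\qquad\Delta=\lceil(T\log T)^{2/3}\rceil .$$

For a large constant $C_*$, choose $K$ so that $K^{2\theta}$ is an integer and

$$\log K\sim C_*\log T\quad(\sigma=-1),\qquad\log K\sim C_*\big(\sqrt{\mu T}+\log(2+L)+\sqrt\Delta\big)\quad(\sigma=1).\tag{3.1}$$

For $C_*$ large, each fixed positive power of $K$ used below dominates $T$. If $\sigma=1$, it also dominates $L$, $e^{C\sqrt{\mu T}}$, $e^{C\sqrt\Delta}$ and $(2T^2)^{\lceil T/\Delta\rceil}$.

Rescale by (2.2) with $\lambda=K^{-\theta}$, and keep the notation $(u,v)$. The time interval becomes $[0,T_*]$, and

$$T_*=T\lambda^{-2}\le K^{3\theta},\qquad\|(u,w)(0)\|_{H^s}\lesssim\lambda,\qquad\|u(t)\|_2\lesssim\lambda .$$

**The pump.** Put $\kappa=K^{1/4}$ and $G=K^{3/4}$. Fix a real even $g_0$ with $\|g_0\|_2=1$ and $\hat g_0\in C_c^\infty(-1,1)$. Let

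$$g=\kappa^{1/2}g_0(\kappa\,\cdot),\qquad\vartheta=\frac{\kappa}{\pi\langle\kappa x\rangle^2},\qquad\varphi=\vartheta*g^2,\qquad a=\varphi*u .$$

The symbol of $\varphi\,*$ is bounded by $1$, is supported in $|\xi|\le2\kappa$, and equals $1+O(|\xi|/\kappa)$.

**The bands.** Fix $0\le\chi\in C_c^\infty(-1,1)$ whose integer translates sum to $1$. For $c\in K^{1/2}\mathbb Z$ with $|c|\ge K^{7/8}$, put

$$\chi_c=\chi\big((D-c)/K^{1/2}\big),\qquad Z_c=\big(\chi_cu,\ |c|^{-1/2}\chi_cv_+\big).$$

For $\Lambda\ge K^{7/8}$, define the tail above $\Lambda$ by

$$\mathcal Y_\Lambda(t)^2=\sum_{|c|\ge\Lambda}\langle c/K\rangle^{2s}\|Z_c(t)\|_2^2 .$$

Then $\mathcal Y_\Lambda(0)\lesssim\lambda K^{-7s/8}$, so $\mathcal Y_\Lambda(0)\le K^{-\delta}$.

For $K^{7/8}\le\Lambda\le K$, call an integer $n$ **$\Lambda$-good** if the solution exists on $[0,n]$ and

$$\|w(n)\|_2\le\lambda^{1/8},\qquad\mathcal Y_\Lambda(n)\le K^{-\delta/2}.$$

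This condition weakens as $\Lambda$ increases. We say **good** for $K$-good. We will show that every integer in $[0,T_*]$ is good.

**Lemma 3.1.** *Let $n$ be $\Lambda$-good. Then the solution exists on $I_n$, and*

$$\|\mathfrak mu\|_{X^b(I_n)}\lesssim\lambda,\qquad\|\mathfrak mw\|_{X^b(I_n)}\lesssim\lambda^{1/8},\qquad\|\mathbf 1_{|D|\ge\Lambda+K^{1/2}}u\|_{X^b(I_n)}\lesssim K^{-\delta/2}.\tag{3.2}$$

*Moreover, with $c_+=\max\{c,0\}$,*

$$\mathcal LZ_c=\mathcal A_cZ_c+E_c,\qquad\mathcal A_c(z_1,z_2)=\sqrt{c_+}\,(az_2,-\sigma\bar az_1),\tag{3.3}$$

*where $E_c$ has frequencies within $2K^{1/2}$ of $c$ and*

$$\sum_c\langle c/K\rangle^{2s}\|E_c\|^2_{X^{-b'}(I_n)}\lesssim K^{-2/13}.\tag{3.4}$$

**Proof.** Since $\mathfrak m\sim1$ on $|\xi|\le2K$, we have $\|\mathfrak mu(n)\|_2\lesssim\lambda$ and $\|\mathfrak mw(n)\|_2\lesssim\lambda^{1/8}$. As $3\epsilon<\theta/8$, Lemma 2.3 gives the first two bounds in (3.2).

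The first component of $E_c$ is

$$[\chi_c,a]v_++\chi_c\big((u-a)v_+\big)+\chi_c(u\overline{v_+}).$$

The second component vanishes for $c<0$. For $c>0$ it is

$$-\sigma c^{-1/2}\Big\{D\chi_c\big(\overline{(u-a)}\,u\big)+\big(D\chi_c(\bar au)-c\,\bar a\chi_cu\big)\Big\}.$$

The symbol of each term, acting on $u$ and $w$, is dominated by the kernel of $\mathcal T_\kappa$, for the following reasons.

- The terms containing $u-a$ carry the factor $\min\{1,|\xi_1|/\kappa\}$.
- In $\chi_c(u\overline{v_+})$, the output frequency is $\xi_1$, and $|\xi_1|\ge\kappa$.
- The two commutator terms gain $O(\kappa K^{-1/2}+K^{1/2}/|c|)=O(1/\kappa)$.

The bands have bounded overlap. By Theorem 2.2, the left side of (3.4) is therefore $\lesssim(K^{-1/12+3\epsilon})^2$, which proves (3.4).

For $Z$ with frequencies within $2K^{1/2}$ of $c$, Lemma 2.1(ii) gives

$$\|\mathcal A_cZ\|_{L^2(I_n\times\mathbb R)}\lesssim\lambda\|Z\|_{X^b(I_n)}.\tag{3.5}$$

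Hence $\|Z_c\|_{X^b(I_n)}\lesssim\|Z_c(n)\|_2+\|E_c\|_{X^{-b'}(I_n)}$. Summing in $c$ gives the last bound in (3.2). $\square$

The next lemma controls $w$ through an almost conserved quantity of Manley–Rowe type.

**Lemma 3.2.** *If $n<T_*$ and $0,1,\dots,n$ are good, then $\|w(n+1)\|_2\le\lambda^{1/8}$.*

**Proof.** Let $\kappa_0=\lambda^{-1/2}$. The dual Strichartz estimate in $L^{4/3}_tL^1_x$ and mass conservation give

$$\|\mathbf 1_{D\le2\kappa_0}w(n+1)\|_2\lesssim\lambda+\kappa_0^{1/2}T_*^{3/4}\lambda^2\lesssim T^{3/4}\lambda^{1/4}.$$

Let $p(\xi)$ be continuous, equal to $0$ for $\xi\le\kappa_0$, equal to $1$ for $\xi\ge2\kappa_0$, and linear in between. Put

$$Q=\langle p(D)D^{-1}v_+,v_+\rangle-\sigma\langle p(D)u,u\rangle .$$

By (2.1), $\dot Q$ is a constant multiple of

$$\operatorname{Im}\int_{\xi_2=\xi_1+\xi_3}\big(p(\xi_1)+p(\xi_3)-p(\xi_2)\big)\,\hat u(\xi_1)\,\hat v_+(\xi_3)\,\overline{\hat u(\xi_2)} .$$

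The symbol is $O(\min\{1,|\xi_1|/\kappa_0\})$. On each $I_j$ with $j\le n$, apply Theorem 2.2 with $k=2$ and $f_2=\mathbf 1_{I_j}u$. Summing over $j$,

$$|Q(n+1)-Q(0)|\lesssim T_*\,\kappa_0^{-1/3}K^{3\epsilon}\lambda^{2+1/8}=TK^{3\epsilon}\lambda^{7/24}.$$

Since $3\epsilon<\theta/24$, this is much smaller than $\lambda^{1/4}$. Finally, $|Q(0)|\lesssim\lambda^2$ and $\|\mathbf 1_{D>2\kappa_0}w\|_2^2\le Q+\|u\|_2^2$. $\square$

The following lemma is the main step.

**Lemma 3.3.** *Let $0\le n_0<n_1\le T_*$, and suppose that every integer in $[n_0,n_1)$ is $\Lambda$-good.*

*(i) If $\sigma=-1$, then $\mathcal Y_\Lambda(n_1)\lesssim\mathcal Y_\Lambda(n_0)+K^{-\delta}$.*

*(ii) If $\sigma=1$ and $n_1-n_0\le\lambda^{-2}\Delta$, then $\mathcal Y_{\Lambda+G}(n_1)\le K^{\delta/8}\big(\mathcal Y_{\Lambda+G}(n_0)+K^{-\delta}\big)$.*

*(iii) If $\sigma=1$ and $n_0=0$, then $\mathcal Y_{T^2\Lambda}(n_1)\le K^{-7\delta/8}$.*

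**Proof.** Steps 1–3 concern (ii) and (iii). Let $c\ge\Lambda+G$ in case (ii) and $c\ge T^2\Lambda$ in case (iii). In both cases $c\geq\Lambda+G$.

*Step 1: the mass moves more slowly than the band.* Let the symbol of $\Pi$ be the indicator of $|\xi|\le\Lambda+3G/8$, mollified at scale $G/8$. It equals $1$ for $|\xi|\le\Lambda+G/4$ and vanishes for $|\xi|\ge\Lambda+G/2$. Its kernel $\check\Pi$ satisfies $\|\check\Pi\|_1\lesssim\log K$. Put $\tilde u=\Pi u$ and

$$\rho=\varphi*|\tilde u|^2,\qquad J=\varphi*2\operatorname{Im}(\overline{\tilde u}\,\partial_x\tilde u),\qquad F=2\operatorname{Im}\big(\overline{\tilde u}\,\Pi(uv)\big).$$

Then $\partial_t\rho+\partial_xJ=\varphi*F$. We claim that

$$|J|\lesssim\Lambda\rho,\qquad2c\rho-J\ge c|a|^2+\tfrac14G\rho .\tag{3.6}$$

Fix $x$ and let $f=g(\cdot-x)\tilde u$. Its frequencies lie in $|\xi|\le\Lambda_1:=\Lambda+3G/4$. Since $g$ is real and even, at the point $x$ we have

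$$g^2*|\tilde u|^2=\|f\|_2^2,\qquad g^2*\operatorname{Im}(\overline{\tilde u}\,\partial_x\tilde u)=\langle Df,f\rangle,\qquad|g^2*\tilde u|\le\|\mathbf 1_{|D|\le\kappa}f\|_2 .$$

Also $|\langle Df,f\rangle|\le\Lambda_1\|f\|_2^2$ and $2\langle(\Lambda_1-D)f,f\rangle\ge\Lambda_1\|\mathbf 1_{|D|\le\kappa}f\|_2^2$. Convolve with $\vartheta$, and use Jensen's inequality and $a=\varphi*\tilde u$. This gives

$$|J|\le2\Lambda_1\rho,\qquad2\Lambda_1\rho-J\ge\Lambda_1|a|^2,\qquad|a|^2\le\rho .$$

Since $c-\Lambda_1\ge G/4$, (3.6) follows.

*Step 2: the weight.* Define

$$\omega=\zeta\rho+\rho_0,\qquad\Phi(t,x)=\exp\int_x^\infty\omega(t,y)\,dy,$$

where $\zeta(x)$, $\rho_0(x)$ and a number $\Gamma\geq1$ are chosen as follows.

- In case (ii), $\zeta=\lambda^{-2}\sqrt\Delta$, $\rho_0=0$ and $\Gamma=\sqrt\Delta$.
- In case (iii), let $\ell=T^2\lambda^{-2}\Lambda$. Take $\zeta=\lambda^{-2}$ for $|x|\le\ell$ and $\zeta=\lambda^{-2}\sqrt{T/\mu}$ for $|x|\ge2\ell$, interpolated linearly. Take $\rho_0=5\ell^{-1}\langle x/\ell\rangle^{-2}$ and $\Gamma=\sqrt{\mu T}$.

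In both cases $\lambda^{-2}\le\zeta\le\lambda^{-2}T$. We have $\partial_x\Phi=-\omega\Phi$ and

$$\partial_t\Phi=(\zeta J+\mathcal R)\Phi,\qquad\mathcal R(t,x)=\int_x^\infty\big(\zeta'J+\zeta\,\varphi*F\big)\,dy .$$

We prove that

$$\int_{n_0}^{n_1}\|\mathcal R\|_\infty\,dt\lesssim1,\qquad\sup_{n_0\le t\le n_1}\int\omega\,dx\lesssim\Gamma,\qquad(n_1-n_0)\sup_x\big(\zeta^{-1}-c\rho_0\big)_+\le\Gamma .\tag{3.7}$$

The term $\zeta'J$ occurs only in case (iii). By (3.6), its contribution to the first bound is $\lesssim T_*(\lambda^{-2}T/\ell)\Lambda\lambda^2=1$.

The other term of $\mathcal R$ equals $\int h_xF$, where $h_x=\varphi*(\zeta\mathbf 1_{(x,\infty)})$ is real and has frequencies in $|\xi|\le2\kappa$. By Lemma 2.1(iv), $h_x$ is a multiplier of norm $\lesssim\lambda^{-2}T$ on $H^{b'}$. On $H^1$ its norm is $\lesssim\kappa\lambda^{-2}T$. By interpolation and duality, its norm on $H^{-1/2}$ is $\lesssim K^\epsilon\lambda^{-2}T$, uniformly in $x$.

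Write $u=u_1+u_2$ with $u_1=\mathbf 1_{|D|<\Lambda+K^{1/2}}u$. Since $\Pi u_1=u_1$ and $\Pi(h_xu_1)=h_xu_1$, the contribution of the pair $(u_1,u_1)$ is $2\operatorname{Im}\int h_x|u_1|^2v=0$. For the other pairs,

$$\Big|\int h_x\overline{\Pi u_i}\,\Pi(u_jv)\Big|\lesssim K^\epsilon\lambda^{-2}T\,\|w\|_2\int|\check\Pi(y)|\,\big\|\overline{\Pi u_i}\,\tau_yu_j\big\|_{H^{1/2}}\,dy .$$

One of $u_i,u_j$ is $u_2$. By Lemma 2.1(ii) and (3.2), the integral over $[n_0,n_1]$ is

$$\lesssim T_*K^\epsilon\lambda^{-2}T(\log K)K^{-\delta/2}\lesssim K^{6\theta+2\epsilon-\delta/2}\le1 .$$

This proves the first bound in (3.7).

The second bound is immediate in case (ii). In case (iii), we have $\ell/2\ge L/\lambda$, so

$$\int_{|x|\ge\ell}\rho(0)\,dx\lesssim\lambda^2\mu(L)+\|u(0)-\tilde u(0)\|_2^2+\frac{\lambda^2}{\kappa\ell}\lesssim\lambda^2\mu .$$

Thus $\int\omega(0)\,dx\lesssim\Gamma$. Moreover, $|\frac d{dt}\int\omega\,dx|\le\|\mathcal R\|_\infty$.

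The third bound is also immediate in case (ii). In case (iii), we have $c\rho_0\ge\lambda^2\ge\zeta^{-1}$ on $|x|\le2\ell$, and $T_*\zeta^{-1}=\Gamma$ elsewhere.

*Step 3: a weighted Bernstein inequality.* We have

$$\rho(x)\lesssim\langle\kappa(x-y)\rangle^2\rho(y),\qquad\rho_0(x)\lesssim\langle x-y\rangle^2\rho_0(y),\qquad\zeta(x)\lesssim\langle x-y\rangle\zeta(y).$$

Also $\|\omega\|_\infty\lesssim T\kappa\le K^{3/8}$ and $1\le\Phi\le e^{C\Gamma}\le K^{1/8}$. Treating $|x-y|\le K^{-3/8}$ and $|x-y|>K^{-3/8}$ separately, we get $\Phi(x)\lesssim\langle K^{1/2}(x-y)\rangle\Phi(y)$. Hence

$$(\omega\Phi)(x)\lesssim\langle K^{1/2}(x-y)\rangle^4(\omega\Phi)(y).$$

Suppose $Z$ has frequencies within $2K^{1/2}$ of $c$. Then $(\partial_x-ic)Z$ is the convolution of $Z$ with a kernel of size $O(K\langle K^{1/2}x\rangle^{-10})$. Therefore

$$\int\omega\Phi\,|Z|\,|(\partial_x-ic)Z|\lesssim K^{1/2}\int\omega\Phi\,|Z|^2 .\tag{3.8}$$

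*Step 4: the energy estimate.* On $I_n$, let $e$ solve $\mathcal Le=E_c$ with $e(n)=0$, and put $Z=Z_c-e$. Then $\mathcal LZ=\mathcal A_cZ+\mathcal A_ce$. By Lemma 2.1(iii) and (3.5),

$$\|e\|_{L^\infty(I_n;L^2)}+\|\mathcal A_ce\|_{L^1(I_n;L^2)}\lesssim\|E_c\|_{X^{-b'}(I_n)}.\tag{3.9}$$

Writing $Z=(z_1,z_2)$, we have

$$\partial_t|Z|^2+2\partial_x\operatorname{Im}(\bar Z\cdot\partial_xZ)=2(1+\sigma)\sqrt{c_+}\operatorname{Im}(a\bar z_1z_2)+2\operatorname{Im}(\bar Z\cdot\mathcal A_ce).\tag{3.10}$$

In cases (ii) and (iii), integrate against $\Phi$ and use (3.8):

$$\frac d{dt}\int\Phi|Z|^2\le\int\Phi|Z|^2\Big(\mathcal R+\zeta J-2c\omega+CK^{1/2}\omega+2\sqrt c\,|a|\Big)+2\int\Phi|Z||\mathcal A_ce| .$$

By (3.6), and since $G$ and $c$ are much larger than $K^{1/2}$, the bracket is at most

$$\mathcal R-\zeta c|a|^2+2\sqrt c\,|a|-c\rho_0\le\mathcal R+\zeta^{-1}-c\rho_0 .$$

Apply Gronwall's inequality to $\|\Phi^{1/2}Z\|_2$ on the successive intervals $I_n$. Using (3.7) and (3.9), we obtain

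$$\|Z_c(n_1)\|_2\le e^{C\Gamma}\Big(\|Z_c(n_0)\|_2+\sum_{n_0\le n<n_1}\|E_c\|_{X^{-b'}(I_n)}\Big).$$

If $c<0$ or $\sigma=-1$, the first term on the right of (3.10) vanishes. The same bound then holds with $\Phi=1$ and a constant in place of $e^{C\Gamma}$.

Finally, take the weighted $\ell^2$ sum in $c$. By (3.4), the errors contribute $\lesssim T_*K^{-1/13}\le K^{-\delta}$. All three statements now follow from (3.1). $\square$

**Proof of Theorem 1.1.** If $\sigma=-1$, induction with Lemmas 3.1, 3.2 and 3.3(i) shows that every integer in $[0,T_*]$ is $K^{7/8}$-good.

Let $\sigma=1$. For $0\le j\le\lceil T/\Delta\rceil$, put

$$n_j=\lambda^{-2}\min\{j\Delta,T\},\qquad\Lambda_j=(2T^2)^jK^{7/8}\le K .$$

We prove by induction on $j$ that every integer in $[0,n_j]$ is $\Lambda_j$-good and that $\mathcal Y_{\Lambda_j}(n_j)\le K^{-7\delta/8}$. This holds for $j=0$. Assume it for $j$.

Let $n_j\le n<n_{j+1}$ and $\Lambda=\Lambda_j+(n-n_j)G$, and suppose that every integer in $[0,n]$ is $\Lambda$-good. Lemma 3.3(ii), applied on $[n_j,n+1]$, gives

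$$\mathcal Y_{\Lambda+G}(n+1)\le2K^{-3\delta/4}\le K^{-\delta/2}.$$

Together with Lemma 3.2, this shows that $n+1$ is $(\Lambda+G)$-good.

Since $T_*G\le\Lambda_j$, every integer in $[0,n_{j+1}]$ is therefore $2\Lambda_j$-good. Lemma 3.3(iii) now gives $\mathcal Y_{\Lambda_{j+1}}(n_{j+1})\le K^{-7\delta/8}$, which completes the induction.

For either sign, (3.2) gives $\|(u,w)(t)\|_{H^s}\lesssim K^s$ on $[0,T_*]$. Undoing the scaling, the original solution exists on $[0,T]$ and has $\mathbf H^s$ norm at most $K^C$ there. By (3.1), this is the asserted bound. $\square$

## 4. Growth Results

From now on $\sigma=1$. Fix a real even function $\chi$, unrelated to that of Section 3, with $0\le\hat\chi\in C_c^\infty(-1,1)$ and $\chi(0)=1$. For small $h>0$ and a constant $B\ge1$, put

$$\Lambda=\log(1/h),\qquad L=B\Lambda/h,\qquad A(x)=h\chi(x/L),\qquad a_0=\|A\|_2 .$$

Note that $\|\hat A\|_1=h$. We first work at frequency one.

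**Proposition 4.1.** *Let $k\ge1$ and $0<\eta\le1/100$. There is $B=B(k,\eta)$ such that, for all small $h$, the solution with $u(0)=A(1+h^ke^{ix})$ and $v(0)=0$ satisfies*

$$\|\mathbf 1_{|D-1|\le1/2}\,u(t)\|_2\ge h^{k+\eta}e^{ht}a_0\qquad\text{for }0\le ht\le(k-5\eta)\Lambda .$$

**Proof.** Constants may depend on $k$ and $\eta$. Put $\eta'=\eta/(4k)$, and choose $B$ so that $\chi\ge1-\eta'$ on $|x|\le(1+2k)/B$.

Let $\mathsf P$ be the multiplier with symbol $\max\{\xi,0\}^{1/2}$. Write $u=A+f$, $v_+=\mathsf Pq$ and $Y=(f,q)$. Then (2.1) follows from

$$\mathcal LY=\mathcal MY+\mathcal Q(Y)-\big(A'',\,\mathsf P(A^2)\big),$$

where

$$\mathcal MY=\big(A(\mathsf Pq+\overline{\mathsf Pq}),\,-\mathsf P(A(f+\bar f))\big),\qquad\mathcal Q(Y)=\big(f(\mathsf Pq+\overline{\mathsf Pq}),\,-\mathsf P|f|^2\big).$$

*Step 1: the norm.* Put $\ell=h^{\eta-1}$ and $\varrho(t)=(k-4\eta)\Lambda-(1+\eta')ht$. On our time interval, $\varrho\ge\eta\Lambda/2$. Define

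$$\Theta_t(\xi)=e^{\varrho(t)|\xi|^{1/2}}(1+|\xi|)\big(1+\ell\operatorname{dist}(\xi,\mathbb Z)\big),$$

$$\|Y\|_t=\|\Theta_t(D)Y\|_2,\qquad[Y]_t=\||D|^{1/4}Y\|_t .$$

We have the product estimate

$$\|\Theta_t(|\hat f|*|\hat g|)\|_2\lesssim\ell^{-1/2}\|f\|_t\|g\|_t .\tag{4.1}$$

Indeed, the exponential factor is submultiplicative, and the other two factors are subadditive. The inverse square of the last factor is periodic, with integral $\lesssim1/\ell$ over a period. Hence

$$\sup_\xi\int\frac{\Theta_t(\xi)^2}{\Theta_t(\xi')^2\,\Theta_t(\xi-\xi')^2}\,d\xi'\lesssim\frac1\ell,$$

and (4.1) follows by Cauchy–Schwarz. We also have $\ell^{-1/2}a_0\le h^{1-\eta}$, and

$$|\Theta_t(\xi)/\Theta_t(\xi')-1|\lesssim h^\eta\qquad\text{if }|\xi-\xi'|\le1/L .\tag{4.2}$$

*Step 2: an approximate solution.* Let $S(t,x)=\int_0^tA(x-2t')\,dt'$ and

$$p=h^kA(x-2t)\cosh S,\qquad z=ih^kA(x-2t)\sinh S .$$

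Then $i(p_t+2p_x)=Az$ and $i(z_t+2z_x)=-Ap$.

In the algebra norm $\|e^{2|\xi|/h}\hat f\|_1$, the function $S$ has size at most $ht(1+4/\Lambda)\le ht+4k$. Therefore

$$\|e^{2|D|/h}(p,z)\|_2\lesssim h^ke^{ht}a_0 .\tag{4.3}$$

With the weight $e^{|D|/h}$ in place of $e^{2|D|/h}$, each derivative of $p$ or $z$ gains a factor $h$.

Put $\mathbf e=e^{i(x-t)}$ and

$$Y_0=\big(p\,\mathbf e-\tfrac12A\bar z\,\bar{\mathbf e},\ z\,\mathbf e\big),\qquad y=h^{4\eta}a_0 .$$

Then $Y_0(0)=Y(0)$. Since $\mathcal L\bar{\mathbf e}=-2\bar{\mathbf e}$, the term $-\frac12A\bar z\bar{\mathbf e}$ cancels the non-resonant forcing $A\bar z\bar{\mathbf e}$. The symbol of $\mathsf P$ is $1+O(|\xi|)$ at $1+\xi$ and $O(|\xi|)$ at $-1+\xi$. Thus every term of $\mathcal LY_0-\mathcal MY_0$ gains $h^2$, with each factor $h$ coming from a derivative or a factor $A$.

Now $\Theta_t(\pm1+\xi)\langle\xi\rangle^{1/4}\lesssim e^{\varrho}e^{|\xi|/h}$ and $e^\varrho h^ke^{ht}a_0\le y$. So (4.3) yields

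$$\|Y_0\|_t+[Y_0]_t\lesssim y,\qquad\|\mathcal LY_0-\mathcal MY_0\|_t\lesssim h^2y .$$

Also $\|(A'',\mathsf P(A^2))\|_t\lesssim h^{3/2}a_0$. Hence $W=Y-Y_0$ satisfies

$$\mathcal LW=\mathcal MW+\mathcal Q(Y_0+W)+\mathcal E,\qquad W(0)=0,\qquad\|\mathcal E\|_t\lesssim h^{3/2}a_0 .\tag{4.4}$$

*Step 3: the error.* Suppose that $\|W\|_t\le y$. We have

$$\frac d{dt}\|W\|_t^2=-2(1+\eta')h[W]_t^2+2\operatorname{Im}\langle\mathcal LW,W\rangle_t .$$

Write $\Theta_t(D)W=(W_1,W_2)$. Since $\Theta_t$ is even, it commutes with complex conjugation. Up to its commutator with $A$, the contribution of $\mathcal MW$ is

$$2\operatorname{Im}\int A(\mathsf PW_2+\overline{\mathsf PW_2})\overline{W_1}-2\operatorname{Im}\int A(W_1+\overline{W_1})\overline{\mathsf PW_2}=4\operatorname{Im}\int A\,\mathsf PW_2\,\overline{W_1}.$$

To estimate this term and the commutator, use $\|\hat A\|_1=h$, (4.2), and the inequality $|\xi_3|^{1/2}\le|\xi_3|^{1/4}(|\xi_1|^{1/4}+|\xi_2|^{1/4})$ for $\xi_3=\xi_2-\xi_1$. This gives

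$$2\operatorname{Im}\langle\mathcal MW,W\rangle_t\le(2+Ch^\eta)h[W]_t^2+ChL^{-1/4}[W]_t\|W\|_t .$$

The same inequality for $\xi_3$ and (4.1) give

$$|\langle\mathcal Q(Y),W\rangle_t|\lesssim\ell^{-1/2}\big(\|Y\|_t[Y]_t[W]_t+[Y]_t^2\|W\|_t\big)\lesssim h^{1+3\eta}\big([W]_t^2+y^2\big).$$

For small $h$, the margin $2\eta'h[W]_t^2$ absorbs the remaining terms in $[W]_t$. We obtain $\frac d{dt}\|W\|_t^2\lesssim h^{1+3\eta}y^2$. Hence

$$\|W\|_t\lesssim\sqrt\Lambda\,h^{3\eta/2}y,\tag{4.5}$$

which closes the bootstrap.

To justify that these norms are finite, multiply the right side of (4.4) by $\mathbf 1_{|D|\le n}$. The resulting equation is an ordinary differential equation, and it obeys the same estimates. Since $\varrho>0$, its solutions are bounded in every $H^r$, uniformly in $n$. A subsequence converges locally to a smooth solution satisfying (4.5). By uniqueness, this limit gives our solution $(u,v)$.

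*Step 4: conclusion.* On $|\xi-1|\le1/\Lambda$ we have $\Theta_t\ge e^{\varrho-k}$. By (4.5) and $\eta'ht\le\eta\Lambda/4$,

$$\|\mathbf 1_{|D-1|\le1/\Lambda}W\|_2\lesssim\sqrt\Lambda\,h^{k+5\eta/4}e^{ht}a_0 .$$

If $|x-2t|\le L/B$, then $|x-2t'|\le(1+2k)L/B$ for $0\le t'\le t$. On this set $S\ge(1-\eta')ht$, and so

$$\|p\|_2\gtrsim h^{k+\eta/4}e^{ht}a_0 .$$

The pump $A$ has no frequencies near $1$. By (4.3), the term $A\bar z\bar{\mathbf e}$ and the part of $p$ outside $|\xi|\le1/\Lambda$ are $O(h^{k+1}e^{ht}a_0)$ in $L^2$. The proposition follows. $\square$

**Corollary 4.2.** *For each integer $k\ge1$ there is $c_k\in(0,1)$ with the following property. For all large $T$ and all $m\in[T^{-1/2},1]$, there is a datum $d_{k,m,T}=(\phi,0)$ with $\hat\phi\in C_c^\infty$ and $\|\phi\|_{H^k}\le2\sqrt m$ whose solution satisfies*

$$\|u(t)\|_{H^{1/k}}\ge e^{c_k\sqrt{mT}}\qquad\text{for }T\le t\le(1+c_k)T .$$

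**Proof.** Take $\eta=1/(100k)$. Define $\Lambda=\log(1/h)$ and $N$ by

$$mT=(k-6\eta)B\|\chi\|_2^2\Lambda^2,\qquad Na_0=\sqrt m .$$

Since $a_0^2=hB\Lambda\|\chi\|_2^2$, we have $hN^2T=(k-6\eta)\Lambda$. Moreover $m\gtrsim\Lambda^{-2}$, so $h^{-1/3}\le N\le h^{-1/2}$ for large $T$.

Rescale the solution of Proposition 4.1 by (2.2) with $\lambda=N$. The pump now has $L^2$ norm $\sqrt m$ and frequencies $O(N/L)=o(1)$. The perturbation has $H^k$ norm $\lesssim(Nh)^k\sqrt m=o(\sqrt m)$. For $T\le t\le(1+\eta/k)T$, Proposition 4.1 gives

$$\|u(t)\|_{H^{1/k}}\ge(N/2)^{1/k}h^{7\eta}\sqrt m\ge e^{\Lambda/(5k)} .$$

Since $\Lambda$ is a fixed multiple of $\sqrt{mT}$, the result follows. $\square$

**Lemma 4.3.** *Let $d,d'\in\mathbf H^\infty$. Let $u$, $u'$ and $u^y$ be the first components of the solutions with data $d$, $d'$ and $d+\tau_yd'$. For all $r,T>0$,*

$$\|u^y(t)\|_{H^r}^2\longrightarrow\|u(t)\|_{H^r}^2+\|u'(t)\|_{H^r}^2\qquad\text{as }y\to\infty,$$

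*uniformly on $[0,T]$.*

**Proof.** The trajectories of $d$ and $d'$ over $[0,T]$ are compact in every Sobolev space. Hence products of one with the $y$-translate of the other tend to zero in every $C([0,T];H^j)$. So the sum of the first solution and the translate of the second solves (2.1) up to an error that tends to zero.

By Theorem 1.1, the exact solutions are bounded on $[0,T]$ uniformly in $y$. Rescale, and apply the Lipschitz bound of Lemma 2.3 on finitely many intervals. This gives $u^y-u-\tau_yu'\to0$ in $C([0,T];H^r)$. Finally, $u(t)$ and $\tau_yu'(t)$ become orthogonal, uniformly in $t$. $\square$

**Proof of Theorem 1.2.** *(i)* Apply Corollary 4.2 with $k\ge\max\{s,1/s\}$, $m=\min\{1,R^2/4\}$ and $T=t$.

*(ii)* Let $\mathcal O_n$ be the set of data such that

$$\log\|u(t)\|_{H^{1/n}}>n\gamma(t)\sqrt t\qquad\text{for some }t\ge n .$$

This set is open by continuity of the flow. To see that it is dense, fix $d\in\mathbf H^\infty$, $k\ge n$ and $m\in(0,1]$. For large $T$ we have $c_k\sqrt{mT}>n\gamma(T)\sqrt T+1$. By Corollary 4.2 and Lemma 4.3, $d+\tau_yd_{k,m,T}\in\mathcal O_n$ for large $y$. This datum is within $2\sqrt m$ of $d$ in $\mathbf H^k$.

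By Baire's theorem, $\bigcap_n\mathcal O_n$ is a dense $G_\delta$, and its elements have the stated property. The same argument applies in $\mathbf H^s$, with $n\ge1/s$.

*(iii)* Fix $d\in\mathbf H^\infty$ and a large integer $k_0$. Choose times $t_k\uparrow\infty$, $k\ge k_0$. For each $k$, consider the finitely many data $d_{k,m,T}$ with

$$T=t_k(1+c_k)^i\le t_{k+1}\quad(i=0,1,\dots),\qquad m=(\log T)^{-3}.$$

Their time windows $[T,(1+c_k)T]$ cover $[t_k,t_{k+1}]$. Their $\mathbf H^k$ norms add up to $\lesssim c_k^{-1}(\log t_k)^{-1/2}$. Take $t_k$ so large that this sum is at most $2^{-k}$, and that $c_k\sqrt{mT}\ge2\sqrt t/\log^2t$ on each window.

List all these data as $d_1,d_2,\dots$, with nondecreasing parameters $k_n$ and $T_n$. Let $u_n$ come from the datum $d_n$, and let $u^{(n)}$ come from $d+\sum_{j\le n}\tau_{y_j}d_j$. By Lemma 4.3, we can choose the $y_n$ successively so that

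$$\|u^{(n)}(t)\|_{H^{1/k}}^2\ge\|u^{(n-1)}(t)\|_{H^{1/k}}^2+\|u_n(t)\|_{H^{1/k}}^2-2^{-n}$$

for all $t\le2T_n$ and $k_0\le k\le k_n$.

The series $d+\sum_n\tau_{y_n}d_n$ converges in $\mathbf H^\infty$, and its sum is within $2^{1-k_0}$ of $d$ in $\mathbf H^{k_0}$. By continuity of the flow, its solution satisfies, on the $n$-th window,

$$\|u(t)\|_{H^{1/k_n}}^2\ge\|u_n(t)\|_{H^{1/k_n}}^2-1\ge\exp\big(4\sqrt t/\log^2t\big)-1 .$$

The windows cover $[t_{k_0},\infty)$ and $k_n\to\infty$, so (iii) follows. $\square$
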